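\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]
  {\medskip\noindent{\sc #1: \ }\nobreak}{\hfill$\blacksquare$\par\bigskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\B}{{\cal B}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\title{AN ENERGY METHOD\\ FOR THE DYNAMICAL EULER'S ELASTICA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The unit tangent vector of a moving inextensible elastica obeys a fourth
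order wave equation, coupled to an elliptic equation for the tension.
Burchard and Thomas proved that the periodic Cauchy problem is locally
well-posed in $H^{r+2}\times H^r$, for $r\ge 1/2$ in space and for $r\ge0$
in the plane, by means of a Hasimoto transformation and a time-dependent
gauge. We give a short proof in the original variables. One commutator
estimate yields existence and continuous dependence, and an energy
estimate with one correction term yields uniqueness. No moving frame is
needed, and the result holds for all $r\ge 0$ in space as well as in the
plane.
\end{abstract}

\section{Introduction}

\subsection{Statement of the result}

Consider a thin elastic wire $\bx(s,t)$ in $\R^3$, parametrized by arc
length $s$, with kinetic energy $\frac12\int|\partial_t\bx|^2\,ds$ and
bending energy $\frac12\int|\partial_s^2\bx|^2\,ds$. Hamilton's principle
leads to the equation
$\partial_t^2\bx+\partial_s^4\bx=\partial_s(\lambda\,\partial_s\bx)$,
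where the {\em tension} $\lambda(s,t)$ is the multiplier that keeps the
wire from stretching. For the tangent vector $\bu=\partial_s\bx$ this
becomes
\begin{equation}\label{eq:u}
\partial_t^2\bu+\partial_s^4\bu\ =\ \partial_s^2(\lambda\bu)\ ,
\qquad |\bu|=1\ .
\end{equation}
All functions will be $2\pi$-periodic in $s$. We prescribe
\begin{equation}\label{eq:initial}
\bu(\cdot,0)=\bu_0\ ,\qquad \partial_t\bu(\cdot,0)=\bu_1\ ,
\end{equation}
subject to the compatibility conditions
\begin{equation}\label{eq:compatible}
|\bu_0|=1\ ,\qquad \bu_0\cdot\bu_1=0\ .
\end{equation}
By a {\em weak solution} on $[0,T]$ we mean a pair
\[
\bu\in C([0,T];H^2)\cap C^1([0,T];L^2)\ ,\qquad \lambda\in L^1(0,T;L^2)
\]
that satisfies \Eq{eq:u} in the sense of distributions. This class
contains the solutions considered in \cite{BT}.

Set $\Y^r=H^{r+2}\times H^r$. Norms and averages are taken with respect
to $ds/2\pi$. We write $\bar\bu$ for the average of $\bu$, and
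\[
d(\bu)\ =\ \norm{\bu-\bar\bu}_{L^2}\ .
\]
If $|\bu|=1$, then $d(\bu)^2=1-|\bar\bu|^2$. Thus $d(\bu)=1$ for every
closed loop, and $d(\bu)>0$ unless the wire is a straight line.

\begin{theorem}\label{thm:main}
For every $R>0$ and $\delta>0$ there is a time $T=T(R,\delta)>0$ with the
following property. Let $r\ge0$, and let $(\bu_0,\bu_1)\in\Y^r$ satisfy
\Eq{eq:compatible} and
\begin{equation}\label{eq:data}
\norm{(\bu_0,\bu_1)}_{\Y^0}\le R\ ,\qquad d(\bu_0)\ge\delta\ .
\end{equation}
Then Eqs.~(\ref{eq:u})--(\ref{eq:initial}) have exactly one weak solution
on $[0,T]$. It satisfies
\[
(\bu,\partial_t\bu)\in C([0,T];\Y^r)\ ,\qquad
\lambda\in C([0,T];H^{r+1})\ ,
\]
and it depends continuously, in these spaces, on
$(\bu_0,\bu_1)\in\Y^r$. If $\bu_0$ and $\bu_1$ take their values in one
plane through the origin, then so does $\bu$.
\end{theorem}

Burchard and Thomas \cite[Theorem 1.1]{BT} obtained these conclusions for
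$r\ge1/2$, and for $r\ge0$ in the planar case, with $T$ depending on the
$\Y^r$-norm of the data. Theorem~\ref{thm:main} adds the range
$0\le r<1/2$ in space. For closed loops one takes $\delta=1$, so that $T$
depends only on the $\Y^0$-norm.

\begin{remark}{\em
The statement in \cite{BT} has no condition on $d(\bu_0)$, but its proof
uses $\bar\bu=0$ to solve for the tension (see Lemma 3.3 there). Such a
condition cannot be omitted. Averaging \Eq{eq:u} gives
\begin{equation}\label{eq:mean}
\bar\bu(t)\ =\ \bar\bu_0+t\,\bar\bu_1\ ,
\end{equation}
and this vector must stay in the unit ball. If $\bu_0$ is constant, then
$|\bar\bu(t)|^2=1+t^2|\bar\bu_1|^2$, which forces $\bu(\cdot,t)=\bu_0$.
In that case there is no solution unless $\bu_1=0$, and then any function
of $t$ alone serves as a tension. Next, take
$\bu_0=(\cos\theta,\sin\theta,0)$ and $\bu_1=(-\sin\theta,\cos\theta,0)$
with $\theta=\eta\sin s$. Then $|\bar\bu(t)|^2=(1+t^2)|\bar\bu_0|^2$, so
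the lifespan tends to zero as $\eta\to0$, although all Sobolev norms of
the data stay bounded. Hence $T$ must depend on $\delta$.}
\end{remark}

\subsection{Related problems and earlier work}

The proof in \cite{BT} expresses the derivatives of $\bu$ in a frame that
is parallel along the curve. This frame does not close up, and its
monodromy changes with time. After a gauge transformation, the monodromy
enters the coefficients of the linear part of the equation. One has to
construct the resulting propagator, control its dependence on the
monodromy, solve a coupled fixed point problem in two norms, and transfer
the result back to $\bu$. From that paper we retain only the elliptic
equation for the tension, which we derive again below.

Koiso \cite{K1,K2} constructed short-time smooth solutions for the same
model, allowing for friction and for a curved ambient space. If
rotational inertia is included, the equation becomes a semilinear wave
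equation of second order, which was solved globally by Caflisch and
Maddocks \cite{CM} in the plane and by Koiso and Sugimoto \cite{KS} in
any dimension. Without bending energy one obtains the inextensible
string, studied by Preston \cite{P} and, in the closed case, by Iguchi
and Takayama \cite{IgT}. Like the latter authors, we replace the
constraint by the tension equation and recover it afterwards, and we
invert the tension operator using only a lower bound on the $L^2$-norm of
the curvature.

Our existence proof is closest in method to the work of Herr, Lamm,
Schmid and Schnaubelt \cite{HLSS} on biharmonic wave maps, where the
force of constraint is normal to the target. We use their damping term
and, as they do, we exploit the constraint to avoid a loss of
derivatives; see also \cite{K1,K3} for parabolic approximations to
equations of moving curves. In one space dimension, their theorem
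concerns integer orders of regularity from $H^3\times H^1$ upward.

The other tools are also familiar. Our commutator estimate is an
elementary one of Kato--Ponce type \cite{KP}. Deducing continuity of the
flow from estimates with frequency weights is an idea found in
\cite{Tao,KT} and developed in \cite{IfT,ABITZ}. Corrected energies are
a common route to uniqueness for dispersive equations; see for instance
\cite{Seg}. What is particular to this paper is the cancellation in
Lemma~\ref{lem:F} and the correction term in Theorem~\ref{thm:unique},
which together allow us to work in $H^2\times L^2$.

\subsection{Description of the proof}

From here on, subscripts $s$ and $t$ denote derivatives. For
$(\bu,\bu_t)\in\Y^r$ the tension lies in $H^{r+1}$. Of the three terms in
\[
(\lambda\bu)_{ss}\ =\ \lambda_{ss}\bu+2\lambda_s\bu_s+\lambda\bu_{ss}\ ,
\]
the last two lie in $H^r$, as an energy estimate requires, while the
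first lies only in $H^{r-1}$. But the first term is orthogonal to
$\bu_t$. For $r=0$ it simply drops out of the energy identity. For $r>0$
it leaves two commutators, and these gain the missing derivative.

In Section~\ref{sect:constraint} we add a damping term and compute the
equation satisfied by $|\bu|^2-1$. Section~\ref{sect:estimates} contains
the energy estimate. It is stated for a family of Fourier weights, so
that it bounds both the norm of a solution and its high-frequency tail.
In Section~\ref{sect:local} we solve the damped equation by Picard
iteration and remove the damping with the Arzel\`a--Ascoli theorem. For
uniqueness, we estimate the difference of two solutions in
$H^1\times H^{-1}$. The one term that cannot be bounded directly is a
time derivative, up to harmless errors. Continuous dependence follows
from compactness and uniqueness. No result of the papers cited above is
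used in the proof.

\section{The Constraint}
\label{sect:constraint}

\subsection{Notation}

Let $\br n=\max\{1,|n|\}$. We norm $H^a$ by
$\norm f_a^2=\sum_n\br n^{2a}|f_n|^2$, where $f_n$ are the Fourier
coefficients of $f$, and we set
$\norm{(\bu,\bv)}_{\Y^r}^2=\norm\bu_{r+2}^2+\norm\bv_r^2$. The bracket
$\br{f,g}$ denotes the $L^2$ inner product and the pairing of $H^{-a}$
with $H^a$. For $a\ge1$, the space $H^a$ is an algebra contained in
$L^\infty$, and by duality it acts on $H^{-a}$ by multiplication. In
particular,
\begin{equation}\label{eq:product}
\norm{fg}_c\ \le\ C\norm f_a\norm g_b
\end{equation}
holds for $(a,b,c)=(1,1,1)$, $(1,0,0)$, $(1,-1,-1)$ and $(0,0,-1)$.

\subsection{The damped equation and the tension}

For $0\le\eps\le1$, let
$D_\eps=\partial_t^2-\eps\partial_s^2\partial_t+\partial_s^4$, and
consider
\begin{equation}\label{eq:damped}
D_\eps\bu\ =\ (\lambda\bu)_{ss}\ .
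\end{equation}
For $Y=(\bu,\bv)\in\Y^0$, define the operator
$L_\bu=-\partial_s^2+|\bu_s|^2$ and the quadratic expression
\begin{equation}\label{eq:f}
f_\eps(Y)\ =\ |\bv|^2-|\bu_{ss}|^2+2\bigl(|\bu_s|^2\bigr)_{ss}
 -\eps\,(2\bu_s\cdot\bv_s+\bu_{ss}\cdot\bv)\ .
\end{equation}
The next identity will show that the constraint $|\bu|=1$ can be
exchanged for the {\em tension equation} $L_\bu\lambda=f_\eps(Y)$.

\begin{lemma}\label{lem:h}
Suppose that $Y=(\bu,\bu_t)\in C([0,T];\Y^0)$ and
$\lambda\in L^1(0,T;L^2)$ satisfy \Eq{eq:damped}. Then $h=|\bu|^2-1$
satisfies
\begin{equation}\label{eq:h}
D_\eps h\ =\ 2\bigl(f_\eps(Y)-L_\bu\lambda\bigr)
 +2(h\lambda_s)_s+\lambda h_{ss}\ .
\end{equation}
\end{lemma}

\begin{proof}
For smooth functions, the product rule gives
\begin{align*}
\tfrac12D_\eps h\ &=\ \bu\cdot D_\eps\bu+f_\eps(Y)\ ,\\
\bu\cdot(\lambda\bu)_{ss}\ &=\ -L_\bu\lambda+(h\lambda_s)_s
 +\tfrac12\lambda h_{ss}\ .
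\end{align*}
In our situation $\bu_{tt}\in L^1(0,T;H^{-2})$ by \Eq{eq:damped}. Apply
the two identities to the partial sums of the Fourier series of $\bu$ and
$\lambda$. All the products converge in $L^1(0,T;H^{-2})$, so the
identities hold for $\bu$ and $\lambda$ themselves. Together with
\Eq{eq:damped} they give \Eq{eq:h}.
\end{proof}

\section{Estimates}
\label{sect:estimates}

For $r\ge0$ and $N\ge1$, let $M$ be the Fourier multiplier with symbol
\[
m(n)\ =\ \br n^r\min\{\br n,N\}\ .
\]
It is an isomorphism from $H^{a+r}$ to $H^a$, and
$1\le m(n)\le\br n^{r+1}$. For $N=1$ we have
$\norm{Mf}_a=\norm f_{a+r}$, and if also $r=0$, then $M$ is the identity.
Large values of $N$ will be used only for compactness. Constants $C$ may
depend on $r$, $R$ and $\delta$, but {\em never on $N$ or $\eps$}.

\subsection{The linear part}

\begin{lemma}\label{lem:linear}
Let $0<\eps\le1$, $F\in C([0,\tau];H^{r-1})$ and $Z_0\in\Y^r$. The
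equation $D_\eps z=F$ has a unique solution with
$Z=(z,z_t)\in C([0,\tau];\Y^r)$ and $Z(0)=Z_0$. Moreover,
$z_t\in L^2(0,\tau;H^{r+1})$, and
\begin{align}
\norm{Z(t)}_{\Y^r}^2\ &\le\ e^{2t}\Bigl(\norm{Z_0}_{\Y^r}^2
  +\frac1\eps\int_0^t\norm F_{r-1}^2\,dt'\Bigr)\ ,\label{eq:smoothing}\\
\norm{MZ(t)}_{\Y^0}^2\ &\le\ \norm{MZ_0}_{\Y^0}^2
  +\int_0^t\Bigl(2\br{MF,Mz_t}+\norm{MZ}_{\Y^0}^2\Bigr)\,dt'\ .
  \label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
The Fourier coefficients are determined by
$\ddot z_n+\eps n^2\dot z_n+n^4z_n=F_n$. The quantity
$e_n=\br n^4|z_n|^2+|\dot z_n|^2$ satisfies
\begin{equation}\label{eq:mode}
\dot e_n+2\eps n^2|\dot z_n|^2\ \le\
2\,{\rm Re}\,(F_n\cdot\overline{\dot z_n})+e_n\ ,
\end{equation}
where the last term is needed only for $n=0$. The first term on the right
is at most $\eps(n^2+1)|\dot z_n|^2+\eps^{-1}\br n^{-2}|F_n|^2$, so
Gronwall's inequality gives
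\[
e_n(t)+\eps\int_0^tn^2|\dot z_n|^2\,dt'\ \le\
e^{2t}\Bigl(e_n(0)+\frac1{\eps\br n^2}\int_0^t|F_n|^2\,dt'\Bigr)\ .
\]
Multiply by $\br n^{2r}$ and sum. This shows that the Fourier series of
$Z$ converges in $\Y^r$ uniformly in $t$, that
$z_t\in L^2(0,\tau;H^{r+1})$, and that \Eq{eq:smoothing} holds.
Integrating \Eq{eq:mode} and summing with the weights $m(n)^2$ gives
\Eq{eq:energy}.
\end{proof}

\subsection{Products and commutators}

\begin{lemma}\label{lem:M}
For each of the four triples $(a,b,c)$ in \Eq{eq:product},
\begin{equation}\label{eq:Mproduct}
\norm{M(fg)}_c\ \le\
C\bigl(\norm{Mf}_a\norm g_b+\norm f_a\norm{Mg}_b\bigr)\ .
\end{equation}
For $b=0$ and $b=-1$,
\begin{equation}\label{eq:commutator}
\norm{M(fg)-fMg}_{b+1}\ \le\
C\bigl(\norm{Mf}_2\norm g_b+\norm f_2\norm{Mg}_b\bigr)\ .
\end{equation}
\end{lemma}

\begin{proof}
The function $\mu(x)=x^r\min\{x,N\}$ satisfies
$0\le x\mu'(x)\le(r+1)\mu(x)$ for $x\ne N$, and hence
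$\mu(2x)\le2^{r+1}\mu(x)$. We claim that for $n=j+k$,
\begin{align*}
m(n)\ &\le\ C\bigl(m(j)+m(k)\bigr)\ ,\\
\br n\,|m(n)-m(k)|\ &\le\ C\br j\bigl(m(j)+m(k)\bigr)\ .
\end{align*}
The first inequality holds because $\br n\le2\max\{\br j,\br k\}$. If
$\br n\le2\br j$, it implies the second. Otherwise
$|\br n-\br k|\le\br j<\br n/2$, and the second inequality follows by
integrating $\mu'$ from $\br k$ to $\br n$.

The Fourier coefficients of $M(fg)$ and of $M(fg)-fMg$ are
\[
\sum_{j+k=n}m(n)f_jg_k\qquad\mbox{and}\qquad
\sum_{j+k=n}\bigl(m(n)-m(k)\bigr)f_jg_k\ .
\]
Insert the two inequalities and replace $f_j$, $g_k$ by their moduli,
which changes none of the norms of $f$ and $g$. Both claims then follow
from \Eq{eq:product}. For the second one we use the triple $(1,b,b)$, and
the factor $\br j$ raises the norm of $f$ from $H^1$ to $H^2$.
\end{proof}

\subsection{The inverse of $L_\bu$}

\begin{lemma}\label{lem:L}
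Let $\bu\in H^{r+2}$ with $\norm\bu_2\le R$ and $d(\bu)\ge\delta$. Then
$L_\bu:H^{r+1}\to H^{r-1}$ is invertible, and $\phi=L_\bu^{-1}f$ satisfies
\[
\norm\phi_1\le C\norm f_{-1}\ ,\qquad
\norm{M\phi}_1\le C\bigl(\norm{Mf}_{-1}+\norm{M\bu}_2\norm f_{-1}\bigr)\ .
\]
\end{lemma}

\begin{proof}
By Parseval's identity, the average of $V=|\bu_s|^2$ is at least
$d(\bu)^2\ge\delta^2$. Every $\phi\in H^1$ therefore satisfies
\[
\max|\phi|\ \le\ \min|\phi|+2\pi\norm{\phi_s}_0
\ \le\ \delta^{-1}\br{V\phi,\phi}^{1/2}+2\pi\norm{\phi_s}_0\ .
\]
It follows that $\norm\phi_1^2\le C\br{L_\bu\phi,\phi}$. This proves the
first estimate and shows that $L_\bu$ is injective. Since $V\in H^{r+1}$,
the operator $L_\bu:H^{r+1}\to H^{r-1}$ is a compact perturbation of the
isomorphism $1-\partial_s^2$, and so it is invertible.

By \Eq{eq:Mproduct}, $\norm{MV}_1\le C\norm{M\bu}_2$. Using
$\phi_{ss}=V\phi-f$, and \Eq{eq:Mproduct} with the triple $(0,0,-1)$, we
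obtain
\begin{align*}
\norm{M\phi}_1\ &\le\ \norm\phi_0+\norm{Mf}_{-1}+\norm{M(V\phi)}_{-1}\\
&\le\ C\bigl(\norm{Mf}_{-1}+\norm{M\bu}_2\norm f_{-1}
 +\norm{M\phi}_0\bigr)\ .
\end{align*}
Splitting the Fourier series at $\br n=K$ gives
$\norm{M\phi}_0\le K^{-1}\norm{M\phi}_1+K^{r+1}\norm\phi_0$. A large
fixed $K$ yields the second estimate.
\end{proof}

\subsection{The nonlinearity}

Let $\B(R,\delta)$ be the set of $Y=(\bu,\bv)\in\Y^r$ with
$\norm Y_{\Y^0}\le R$ and $d(\bu)\ge\delta$. For such $Y$ and
$0\le\eps\le1$, put
\[
\Lambda_\eps(Y)=L_\bu^{-1}f_\eps(Y)\ ,\qquad
F_\eps(Y)=\bigl(\Lambda_\eps(Y)\,\bu\bigr)_{ss}\ .
\]

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The maps $(\eps,Y)\mapsto\Lambda_\eps(Y)\in H^{r+1}$ and
$(\eps,Y)\mapsto F_\eps(Y)\in H^{r-1}$ are bounded and Lipschitz
continuous on those subsets of $[0,1]\times\B(R,\delta)$ that are bounded
in $\R\times\Y^r$.
\item If $Y=(\bu,\bv)\in\B(R,\delta)$ with $\bv\in H^{r+1}$ and
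$\bu\cdot\bv=0$, then
\begin{equation}\label{eq:key}
|\br{MF_\eps(Y),M\bv}|\ \le\ C\norm{MY}_{\Y^0}^2\ .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\Lambda_\eps(Y)$. We apply \Eq{eq:Mproduct} to the terms
of \Eq{eq:f}, using the triple $(1,1,1)$ for $|\bu_s|^2$, the triple
$(1,-1,-1)$ for $\bu_s\cdot\bv_s$, and $(0,0,-1)$ for the others. This
gives $\norm{Mf_\eps(Y)}_{-1}\le C\norm Y_{\Y^0}\norm{MY}_{\Y^0}$, so that
by Lemma~\ref{lem:L},
\begin{equation}\label{eq:lambda}
\norm\lambda_1\le C\ ,\qquad \norm{M\lambda}_1\le C\norm{MY}_{\Y^0}\ .
\end{equation}
With $N=1$, the same product estimates show that $f_\eps$ is a bounded
quadratic map from $\Y^r$ to $H^{r-1}$, which is affine in $\eps$. If
$\tilde\lambda=\Lambda_{\tilde\eps}(\tilde Y)$, then
\begin{equation}\label{eq:difference}
L_\bu(\lambda-\tilde\lambda)\ =\ f_\eps(Y)-f_{\tilde\eps}(\tilde Y)
 -\bigl(|\bu_s|^2-|\tilde\bu_s|^2\bigr)\tilde\lambda\ .
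\end{equation}
The first claim follows from Lemma~\ref{lem:L} with $N=1$ and the fact
that $H^{r+1}$ is an algebra.

For the second claim, write $F_\eps(Y)=\sigma\bu+G$, where
$\sigma=\lambda_{ss}$ and $G=2\lambda_s\bu_s+\lambda\bu_{ss}$. By
Eqs.~(\ref{eq:Mproduct}) and (\ref{eq:lambda}),
$\norm{MG}_0\le C\norm{MY}_{\Y^0}$. Since $\bu\cdot\bv=0$, the remaining
term is a sum of two commutators:
\[
\br{M(\sigma\bu),M\bv}\ =\ \br{M(\sigma\bu)-\bu M\sigma,\,M\bv}
 -\br{M\sigma,\,M(\bu\cdot\bv)-\bu\cdot M\bv}\ .
\]
By \Eq{eq:lambda}, $\norm\sigma_{-1}\le C$ and
$\norm{M\sigma}_{-1}\le C\norm{MY}_{\Y^0}$. Hence \Eq{eq:commutator}
bounds the first commutator in $L^2$ (take $b=-1$), and the second in
$H^1$ (take $b=0$), by $C\norm{MY}_{\Y^0}$. This proves \Eq{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:local}

\subsection{Existence of solutions}

\begin{lemma}\label{lem:damped}
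There is a time $T=T(R,\delta)>0$ such that for $0<\eps\le1$, $r\ge0$,
and $Y_0=(\bu_0,\bu_1)\in\B(R,\delta)$ satisfying \Eq{eq:compatible}, the
problem
\begin{equation}\label{eq:closed}
D_\eps\bu=F_\eps(Y)\ ,\qquad Y=(\bu,\bu_t)\ ,\qquad Y(0)=Y_0
\end{equation}
has a solution $Y\in C([0,T];\Y^r)$. For $0\le t\le T$ and all $N\ge1$,
it satisfies
\begin{equation}\label{eq:bounds}
|\bu|=1\ ,\qquad Y(t)\in\B(2R,\delta/2)\ ,\qquad
\norm{MY(t)}_{\Y^0}\le C\norm{MY_0}_{\Y^0}\ .
\end{equation}
\end{lemma}

\begin{proof}
We first solve \Eq{eq:closed} for a time that depends on $\eps$. Suppose
that $\norm{Y_0}_{\Y^r}\le R'$ and $d(\bu_0)\ge\delta'>0$. Consider the
closed set of all $Y=(\bu,\bv)\in C([0,\tau];\Y^r)$ with
$\norm{Y(t)}_{\Y^r}\le2R'$ and $d(\bu(t))\ge\delta'/2$ for all $t$. Map
$Y$ to the solution $Z=(z,z_t)$ of $D_\eps z=F_\eps(Y)$ with $Z(0)=Y_0$.
By \Eq{eq:smoothing}, the first part of Lemma~\ref{lem:F}, and the
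inequality
\begin{equation}\label{eq:d}
d(z(t))\ \ge\ d(z(0))-\int_0^t\norm{z_t}_0\,dt'\ ,
\end{equation}
this is a contraction of the set into itself for some
$\tau=\tau(\eps,r,R',\delta')>0$. So \Eq{eq:closed} has a solution with
$d(\bu(t))>0$ on a maximal interval $[0,T^*)$, and $T^*$ can be finite
only if $\norm{Y(t)}_{\Y^r}+1/d(\bu(t))$ is unbounded.

Next we recover the constraint. By Lemma~\ref{lem:h} with
$\lambda=\Lambda_\eps(Y)$, the function $h=|\bu|^2-1$ solves
$D_\eps h=2(h\lambda_s)_s+\lambda h_{ss}$. The right hand side is bounded
in $H^{-1}$ by $C\norm\lambda_1\norm h_2$, and $h$ and $h_t$ vanish at
$t=0$ by \Eq{eq:compatible}. Now \Eq{eq:smoothing} with $r=0$ and
Gronwall's inequality give $h=0$. In particular, $\bu\cdot\bu_t=0$.

By Lemma~\ref{lem:linear}, $\bu_t\in H^{r+1}$ for almost every $t$, so we
may insert \Eq{eq:key} into \Eq{eq:energy}. As long as $Y$ remains in
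$\B(2R,\delta/2)$, this yields
\begin{equation}\label{eq:growth}
\norm{MY(t)}_{\Y^0}\ \le\ e^{Ct}\norm{MY_0}_{\Y^0}\ .
\end{equation}
Let $C_0=C_0(R,\delta)$ be the constant for the case where $M$ is the
identity, and choose $T$ with $e^{C_0T}<2$ and $4RT<\delta$. For $t\le T$,
Eqs.~(\ref{eq:growth}) and (\ref{eq:d}) then give the strict inequalities
$\norm{Y(t)}_{\Y^0}<2R$ and $d(\bu(t))>\delta/2$. By continuity, $Y$
remains in $\B(2R,\delta/2)$ on $[0,T]\cap[0,T^*)$. Finally,
\Eq{eq:growth} with $N=1$ bounds $\norm{Y(t)}_{\Y^r}$ on this interval,
and so $T^*>T$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $Y^j\in C([0,T];\Y^r)$ solve \Eq{eq:closed} with parameters
$\eps_j\in[0,1]$ and data $Y^j_0$, and let \Eq{eq:bounds} hold with a
constant independent of $j$. If $\eps_j\to0$ and $Y_0^j\to Y_0$ in
$\Y^r$, then a subsequence converges in $C([0,T];\Y^r)$, and its tensions
$\Lambda_{\eps_j}(Y^j)$ converge in $C([0,T];H^{r+1})$. The limit
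satisfies \Eq{eq:closed} with $\eps=0$, as well as \Eq{eq:bounds}.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the projection onto the frequencies $|n|\ge N$, where
$m(n)=N\br n^r$. By \Eq{eq:bounds},
\[
\norm{\Pi_NY^j(t)}_{\Y^r}\ \le\ \norm{N^{-1}MY^j(t)}_{\Y^0}
\ \le\ C\norm{N^{-1}MY_0^j}_{\Y^0}\ .
\]
The operators $N^{-1}M:\Y^r\to\Y^0$ have norm at most one. As
$N\to\infty$ they tend to zero strongly, and hence uniformly on the
precompact set $\{Y_0^j\}$. So the tails of $Y^j(t)$ are small in $\Y^r$,
uniformly in $j$ and $t$. Furthermore, the $Y^j(t)$ are uniformly bounded
in $\Y^r$, by the case $N=1$ of \Eq{eq:bounds}. The differential equation
then shows that each of their Fourier coefficients is Lipschitz
continuous in $t$, uniformly in $j$. The Arzel\`a--Ascoli theorem
provides a convergent subsequence. By the first part of
Lemma~\ref{lem:F}, the tensions converge, and we can pass to the limit in
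Eqs.~(\ref{eq:closed}) and (\ref{eq:bounds}).
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{thm:unique}
Let $(\bu,\lambda)$ and $(\tilde\bu,\tilde\lambda)$ be weak solutions on
$[0,T]$ with the same initial values, and assume that $d(\bu(t))>0$ on
$[0,T]$. Then they coincide.
\end{theorem}

\begin{proof}
By \Eq{eq:mean}, the two solutions have the same average, so
$d(\tilde\bu(t))=d(\bu(t))$. Lemma~\ref{lem:h} with $h=0$ gives
$L_\bu\lambda=f_0(Y)$ for almost every $t$. For such $t$ we have
$\lambda_{ss}\in H^{-1}$, and hence $\lambda=\Lambda_0(Y)$. The same holds
for $\tilde\lambda$. We may thus assume that
$\lambda,\tilde\lambda\in C([0,T];H^1)$, and then
$\bu,\tilde\bu\in C^2([0,T];H^{-2})$. In this proof, constants may depend
on the two solutions. Set
\[
\bw=\bu-\tilde\bu\ ,\qquad \ba=\tfrac12(\bu+\tilde\bu)\ ,\qquad
\ell=\lambda-\tilde\lambda\ ,\qquad E=\norm\bw_1^2+\norm{\bw_t}_{-1}^2\ .
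\]
Since $\bu$ and $\tilde\bu$ are unit vectors, $\ba\cdot\bw=0$, and we can
define
\[
g\ =\ \ba_t\cdot\bw\ =\ -\ba\cdot\bw_t\ .
\]
The difference $\bw$ has average zero and solves
$\bw_{tt}+\bw_{ssss}=(\lambda\bu-\tilde\lambda\tilde\bu)_{ss}$, where
$\lambda\bu-\tilde\lambda\tilde\bu
=\frac12(\lambda+\tilde\lambda)\bw+\ell\ba$. Summing the energy
identities of its Fourier modes gives
\begin{equation}\label{eq:E}
\frac{dE}{dt}\ =\ -2\br{\lambda\bu-\tilde\lambda\tilde\bu,\bw_t}
\ \le\ CE+2\br{\ell,g}\ .
\end{equation}
We will show that $\br{\ell,g}$ is a time derivative up to an error of
size $E$.

Write $L=L_\bu$ and $V=|\bu_s|^2$. By \Eq{eq:difference},
\[
\tfrac12L\ell\ =\ \ba_t\cdot\bw_t-\ba_{ss}\cdot\bw_{ss}
 +2(\ba_s\cdot\bw_s)_{ss}-\tilde\lambda\,\ba_s\cdot\bw_s\ .
\]
The first two terms are too rough to be estimated separately in terms of
$E$, so we combine them by means of the equation of motion. We have
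$\ba_{tt}=-\ba_{ssss}+\bb_{ss}$, where
$\bb=\frac12(\lambda\bu+\tilde\lambda\tilde\bu)\in C([0,T];H^1)$.
Therefore $g\in C^1([0,T];H^{-2})$, and
\begin{align*}
\ba_t\cdot\bw_t\ &=\ g_t+\ba_{ssss}\cdot\bw-\bb_{ss}\cdot\bw\ ,\\
\ba_{ssss}\cdot\bw-\ba_{ss}\cdot\bw_{ss}\ &=\
 (\ba_{ss}\cdot\bw)_{ss}-2(\ba_{ss}\cdot\bw_s)_s\ .
\end{align*}
It follows that $\frac12L\ell=g_t+\rho$, where
\[
\rho\ =\ (\ba_{ss}\cdot\bw+2\ba_s\cdot\bw_s)_{ss}
 -2(\ba_{ss}\cdot\bw_s)_s-\bb_{ss}\cdot\bw
 -\tilde\lambda\,\ba_s\cdot\bw_s\ .
\]
Applying \Eq{eq:product} to each term gives
$\norm\rho_{-2}\le C\norm\bw_1$.

Now let $\phi=L^{-1}g$ and $q=\br{g,\phi}$. By Lemma~\ref{lem:L}, $\phi$
is continuous in $t$ with values in $H^1$, and
\begin{equation}\label{eq:q}
|q|\ \le\ C\norm g_{-1}^2\ \le\ C\norm\bw_0^2\ .
\end{equation}
Since $\phi_{ss}=V\phi-g$, it is also continuous with values in $H^2$,
and $\norm\phi_2\le C\norm g_0\le C\norm\bw_1$. If primes denote values
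at a second time $t'$, the symmetry of $L$ gives
\[
q'-q\ =\ \br{g'-g,\phi'+\phi}-\br{V'-V,\phi'\phi}\ .
\]
Here $V\in C^1([0,T];H^{-1})$, with $V_t=2\bu_s\cdot\bu_{st}$. Dividing
by $t'-t$, we see that $q$ is continuously differentiable, with
$dq/dt=2\br{g_t,\phi}-\br{V_t,\phi^2}$. Consequently,
\[
\br{\ell,g}\ =\ \br{L\ell,\phi}
\ =\ \frac{dq}{dt}+\br{V_t,\phi^2}+2\br{\rho,\phi}
\ \le\ \frac{dq}{dt}+CE\ .
\]
Insert this into \Eq{eq:E} and integrate. Since $E$ and $q$ vanish at
$t=0$, \Eq{eq:q} yields
\[
E(t)\ \le\ C\norm{\bw(t)}_0^2+C\int_0^tE\,dt'\ .
\]
But $\norm{\bw(t)}_0^2=2\int_0^t\br{\bw,\bw_t}\,dt'\le\int_0^tE\,dt'$.
By Gronwall's inequality, $E=0$. Thus $\bu=\tilde\bu$, and hence
$\lambda=\tilde\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ from Lemma~\ref{lem:damped}. Applying Lemma~\ref{lem:compact} to
the damped solutions with fixed data and $\eps_j=1/j$ produces a weak
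solution with the stated regularity that satisfies \Eq{eq:bounds}. It is
unique by Theorem~\ref{thm:unique}.

Suppose that a sequence of data satisfying Eqs.~(\ref{eq:compatible}) and
(\ref{eq:data}) converges in $\Y^r$. Lemma~\ref{lem:compact} with
$\eps_j=0$ applies to every subsequence of the corresponding solutions,
and by uniqueness each limit is the solution with the limiting data. So
the whole sequence converges in $C([0,T];\Y^r)$, and the tensions
converge in $C([0,T];H^{r+1})$.

If the data lie in a plane through the origin, then reflection in that
plane maps the solution to a weak solution with the same data. By
uniqueness, the solution lies in the plane.
\end{proof}

\end{document}
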